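\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{int}

\title{Amalgamated 3--manifolds and thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Souto and Li. If two
simple 3--manifolds with connected boundary are glued by a map of large
distance in the curve complex, then every minimal genus Heegaard
splitting of the result is an amalgamation. The proof works with one
Morse function for the given splitting. It uses no strongly irreducible
surfaces, normal surfaces or hyperbolic geometry. The bound on the
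distance is explicit, and it can be computed by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Suppose a closed orientable 3--manifold $M$ is cut into two pieces $M_1$
and $M_2$ by a connected surface $F$. Heegaard splittings of the pieces
can be combined into a splitting of $M$, called their amalgamation
\cite{Sch}. The Heegaard genera therefore satisfy
$g(M)\le g(M_1)+g(M_2)-g(F)$.

Lackenby \cite{La} proved that equality holds if the pieces are simple,
that is, irreducible, $\partial$--irreducible, atoroidal and anannular,
and are glued by a high power of a pseudo-Anosov map. Souto \cite{So}
extended this to all gluing maps of large distance in the curve complex.
Both arguments are geometric. Li \cite{L1} found a combinatorial proof
and made the result algorithmic. The purpose of this paper is to give a
short proof of Li's version.

We write $d$ for distance in the curve complex of $F$, which is the Farey
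graph when $F$ is a torus.

\begin{theorem}[Souto, Li]\label{Tmain}
Let $M_1$ and $M_2$ be compact orientable simple 3--manifolds, each with
boundary homeomorphic to a connected surface $F$ of positive genus. There
is an algorithm that finds finite sets of curves
$\mathcal C_i\subset\partial M_i$ and a number $N$ with the following
property. If $\phi\colon\partial M_1\to\partial M_2$ is a homeomorphism
with $d(\phi(\mathcal C_1),\mathcal C_2)>N$, and $M=M_1\cup_\phi M_2$, then
\begin{enumerate}
\item each minimal genus Heegaard splitting of $M$ is an amalgamation of
splittings of $M_1$ and $M_2$, and
\item $g(M)=g(M_1)+g(M_2)-g(F)$.
\end{enumerate}
\end{theorem}

We deduce this from an explicit statement, in which each $\mathcal C_i$
is a single curve determined by homological data.

\begin{theorem}\label{Texplicit}
Let $M_1$ and $M_2$ be as above and let $g\ge2$. Let $P_i$ be a connected
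oriented surface properly embedded in $M_i$ with $[\partial P_i]\ne0$ in
$H_1(\partial M_i)$, and let $c_i$ be a component of $\partial P_i$ that
is essential in $\partial M_i$. Put $n_i=-\chi(P_i)$ and
$K_i=72(g-1)n_i$. If
\[
d(\phi(c_1),c_2)\ \ge\ 9(g-1)+\sum_{i=1}^2\bigl(n_i+2+2\log_2K_i\bigr),
\]
then every Heegaard splitting of $M_1\cup_\phi M_2$ of genus at most $g$
is an amalgamation of splittings of $M_1$ and $M_2$.
\end{theorem}

The proof in \cite{L1} rests on an analysis of normal annuli in
0--efficient triangulations. Li \cite{L2} later gave a proof without
normal surfaces, and Bachman \cite{B} adapted it to topologically minimal
surfaces. These two papers also treat pieces that are not simple, which
we do not. All three proofs untelescope the splitting, cut the resulting
incompressible and strongly irreducible surfaces along $F$ (see
\cite{BSS}), and study the surfaces with boundary that appear in $M_i$.
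Much of the work goes into the strongly irreducible ones.

We leave the splitting alone and move $F$ instead. Fix a Morse function
$f$ for the splitting. The essential level curves of $f$ on a copy of $F$
are disjoint, so they mark a place in the curve complex. By putting the
boundary of an essential surface in thin position, we find a copy of $F$
in $M_i$ whose level curves are close to $c_i$. This is done on each side
separately. If $c_1$ and $c_2$ are far apart, then the level curves of the
copies in between run through too many isotopy classes to fit on one level
surface of $f$. It follows that some level surface has one copy of $F$
almost entirely below it and another almost entirely above it. This
forces the splitting to be an amalgamation.

The individual tools are not new. The last step
(Proposition~\ref{Pspan}) is due to Johnson \cite{J1,J2}, whose work was
motivated by \cite{HTT}; we include a proof. The count of parallel arcs
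in Lemma~\ref{Lcount} is a version of one used in \cite[Section 3]{L2} and
\cite[Section 5]{B}, and tracking curves through
$\partial$--compressions, as in Lemma~\ref{LQ}, follows \cite{L1}. The thin
position argument is Gabai's \cite{G}. Baker, Gordon and Luecke
\cite{BGL} combine it with a count of parallel arcs in a homologically
chosen surface in order to estimate bridge numbers, and theirs is the
closest argument to Section~\ref{Sthin} that we know. Lemma~\ref{Lpath} is
a weak form of the analysis of Hatcher and Thurston \cite{HT}, and the
count of level curves in Lemma~\ref{Lfar} is in the spirit of \cite{BS}.
The contribution here is to use thin position to locate the level curves
on $F$, which makes it unnecessary to simplify the Heegaard surface.

Apart from basic cut-and-paste topology, we quote Haken's lemma, the loop
and annulus theorems, the classification of incompressible surfaces in
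$F\times I$, Cerf's description of generic paths of functions, and
Hempel's bound on distance by intersection number.

We write $\Int(X)$ for the interior of $X$, $N(X)$ for a regular
neighborhood, and $|X|$ for the number of components. Differences of
submanifolds of the same dimension are replaced by their closures unless
we say otherwise.

\section{Amalgamations and level surfaces}\label{Samal}

From now on we use the notation of Theorem~\ref{Texplicit}. We regard
$M_1$ and $M_2$ as submanifolds of $M=M_1\cup_\phi M_2$ with common
boundary $F$, and omit $\phi$. Then $M$ is irreducible, and $F$, $M_1$ and
$M_2$ are $\pi_1$--injective in $M$.

Fix a Heegaard splitting $M=V\cup_SW$ of genus at most $g$. Fix also a
Morse function $f\colon M\to\mathbb R$ that induces it, with one minimum,
one maximum, and distinct critical values ordered by index. Thus $V$ is
the union of the handles of index $0$ and $1$. Each regular level
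$S_t=f^{-1}(t)$ is a connected surface of genus at most $g$.

\begin{definition}
Let $X\subset M$ be a compact 3--dimensional submanifold with nonempty
boundary $T$. We say $X$ is \emph{adapted} if the splitting can be
isotoped so that $T\setminus S$ is a finite union of open disks with
disjoint closures, and $V$ lies on the same side as $X$ along $T\cap S$.
\end{definition}

Up to isotopy, a regular sublevel set $\{f\le t\}$ is obtained from $V$
by removing neighborhoods of disjoint disks in $V$, or by adding
neighborhoods of disjoint disks in $W$. So it is adapted.

Let $X$ be adapted and put $Y=M-X$. The disks of $T\setminus S$ cut $V$
and $W$ into handlebodies, each lying in $X$ or in $Y$. The pieces of $W$
that lie in $X$ meet $T$ only in these disks, so they form a regular
neighborhood of a graph $\Gamma_X\subset X$ with its ends on $T$.
Likewise the pieces of $V$ in $Y$ form a neighborhood of a graph
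$\Gamma_Y$. Hence
\begin{equation}\label{Eamal}
V=\bigl(X-N(\Gamma_X)\bigr)\cup N(\Gamma_Y),\qquad
W=\bigl(Y-N(\Gamma_Y)\bigr)\cup N(\Gamma_X).
\end{equation}
Since $X-N(\Gamma_X)$ is a union of handlebodies, $T\cup\Gamma_X$ is a
spine for the compression bodies in a Heegaard splitting of the components
of $X$. The same holds for $Y$, and \eqref{Eamal} is the definition of the
\emph{amalgamation} of these splittings \cite{Sch}. Our goal is therefore
to show that $M_1$ or $M_2$ is adapted.

Isotopies and edge slides of $\Gamma_X$ in $X$ change the splitting
\eqref{Eamal} only by an isotopy, because by general position the ends of
$\Gamma_X$ can be kept away from those of $\Gamma_Y$. We use Haken's lemma
in the following form \cite[Lemma 1.1]{CG}, \cite{ST}: \emph{if $X$ is
irreducible, has no sphere boundary components, and contains a properly
embedded disk $D$, then $\Gamma_X$ can be made disjoint from $D$ by
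isotopies and edge slides.} (For a $\partial$--parallel disk this is
trivial.)

\begin{lemma}\label{Lsurgery}
Suppose $X$ is adapted, $X$ and $Y$ are irreducible, and $T$ has no sphere
components. If $D$ is a disk properly embedded in $X$, then $X-N(D)$ is
adapted. If $D$ is properly embedded in $Y$, then $X\cup N(D)$ is adapted.
\end{lemma}

\begin{proof}
By symmetry, suppose $D\subset X$. By Haken's lemma and general position
we may assume that $N(D)$ misses $N(\Gamma_X)$ and $N(\Gamma_Y)$. Then
removing $N(D)$ from $X$ replaces an annulus in $T\cap S$ by two disks
properly embedded in $V$.
\end{proof}

The following definition and proposition are adapted from Johnson
\cite{J1,J2}.

\begin{definition}
A regular level $S_t$ \emph{spans} $F$ if there are disjoint parallel
surfaces $F^-$ and $F^+$, isotopic to $F$, and disks $E^\pm\subset F^\pm$,
such that $f<t$ on $F^--E^-$ and $f>t$ on $F^+-E^+$.
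\end{definition}

\begin{proposition}\label{Pspan}
If some regular level spans $F$, then $V\cup_SW$ is an amalgamation of
splittings of $M_1$ and $M_2$.
\end{proposition}

\begin{proof}
Consider the adapted submanifolds $X$ with $T$ transverse to $F^\pm$,
\[
F^--E^-\subset\Int(X)\quad\text{and}\quad F^+-E^+\subset\Int(Y).
\]
A small perturbation of $\{f\le t\}$ is one of them. Choose $X$ to minimize,
in lexicographic order, the triple
\[
\Bigl(\,|T\cap(F^-\cup F^+)|,\ \ \sum_j g(T_j)^2,\ \ |T|\,\Bigr),
\]
where the $T_j$ are the components of $T$.

Suppose a ball $B$ contains a component of $T$, and
$\partial B\cap T=\emptyset$. By symmetry, say $\partial B\subset X$. The
surface $F^+-E^+$ is connected, misses $\partial B$, and contains a curve
that is essential in $M$, so it misses $B$. Also $X\cup B$ is adapted,
since its boundary is obtained from $T$ by deleting components. This
contradicts minimality. As $M$ is irreducible, we conclude that $T$ has no
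sphere components and that $X$ and $Y$ are irreducible. So
Lemma~\ref{Lsurgery} applies.

If $T$ meets $F^\pm$, it does so in $\Int(E^\pm)$, and surgery along an
innermost disk in $E^\pm$ lowers the first entry of the triple. Hence
$F^-\subset\Int(X)$ and $F^+\subset\Int(Y)$. It follows that $T$ has at
least one component in the product region $R$ between $F^-$ and $F^+$. A
compression of $T$ inside $R$ would lower the second entry, so $T\cap R$ is
incompressible in $R$. A closed orientable incompressible surface in
$F\times I$ without sphere components is a union of parallel copies of
$F$ \cite[Section 3]{W}. Thus some component $T_0$ of $T$ is isotopic to
$F$. Forgetting the other components of $T$, we see that one of the two
sides of $T_0$ is adapted.
\end{proof}

\section{Intersection with an essential surface}\label{Sess}

The annulus theorem \cite{CF,Sc} implies the following for the simple
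manifold $M_i$: \emph{every $\pi_1$--injective map of an annulus
$(A,\partial A)\to(M_i,F)$ sends a spanning arc to a path that is
homotopic, rel endpoints, into $F$.} We first extend this to $M$.

\begin{lemma}\label{Lannulus}
Let $a$ be a path in $M$ with endpoints on $F$. Suppose $u$ and $u'$ are
loops in $F$ with $u\simeq a\,u'a^{-1}$ in $M$, and $u$ is nontrivial.
Then $a$ is homotopic rel endpoints into $F$. In particular, essential
curves in $F$ that are homotopic in $M$ are homotopic in $F$.
\end{lemma}

\begin{proof}
The homotopy is a $\pi_1$--injective map of an annulus that sends the
boundary into $F$ and a spanning arc to $a$. Make it transverse to $F$.
Since $F$ is $\pi_1$--injective, we can remove the trivial circles from
the preimage of $F$ by redefining the map on disks. The remaining circles
cut the annulus into annuli, each mapped into $M_1$ or $M_2$. Apply the
annulus theorem to each of them.
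\end{proof}

\begin{lemma}\label{LQ}
There is a connected, orientable, incompressible and
$\partial$--incompressible surface $Q_i$ in $M_i$ with
$\partial Q_i\neq\emptyset$ and $-n_i\le\chi(Q_i)<0$, such that every
component $q$ of $\partial Q_i$ is essential in $F$ and satisfies
$d(q,c_i)\le n_i$.
\end{lemma}

\begin{proof}
A connected oriented surface in $M_i$ whose boundary is nonzero in
$H_1(F)$ is neither a disk nor an annulus, since $M_i$ is simple. So its
Euler characteristic is negative. In particular $n_i\geq1$.

Starting with $P_i$, compress or $\partial$--compress as long as possible.
These operations preserve the homology class of the boundary, so after
each we can keep one component whose boundary is nonzero in $H_1(F)$. Each
step raises the Euler characteristic. After fewer than $n_i$ steps we
therefore reach an incompressible and $\partial$--incompressible surface
$Q_i$. Its boundary curves are essential, as it is incompressible and not a
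disk.

Every surface in the sequence has an essential boundary curve. Since the
surfaces are two-sided, the boundary after each step can be isotoped off
the boundary before that step. This gives the bound on the distance.
\end{proof}

We recall that an essential arc in $Q_i$ is not homotopic in $M$, rel
endpoints, into $F$. Indeed, the double of $Q_i$ is incompressible in the
double of $M_i$, and hence $\pi_1$--injective by the loop theorem. So there
is no such homotopy in $M_i$, and $\pi_1(M_i)$ injects into $\pi_1(M)$.

\begin{definition}
Put $L=\partial Q_i$ and $Z=F\cup Q_i$. The \emph{pages} of $Z$ are $Q_i$
and the components of $F$ cut open along $L$. No page is a disk. A
\emph{half-disk} for a surface $\Sigma\subset M$ is a disk $D$ in a page
with $\partial D=\alpha\cup\beta$, where $\alpha$ is an arc of transverse
intersection of $\Sigma$ with the page, and $\beta$ is an arc of $L$ whose
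interior misses $\Sigma$. We use the same terms for any image of $Z$ under
an isotopy of $M$.
\end{definition}

The interior of a half-disk is allowed to meet $\Sigma$ in closed curves.
Note also that the next lemma makes no incompressibility assumption
on~$\Sigma$.

\begin{lemma}\label{Lcount}
Let $\Sigma\subset M$ be a closed connected orientable surface of genus at
most $g$, transverse to $L$ and to the pages of $Z$. If $\Sigma$ has no
half-disk, then $|\Sigma\cap L|\le K_i$.
\end{lemma}

\begin{proof}
No arc of intersection of $\Sigma$ with a page is $\partial$--parallel in
that page, since an outermost one would cut off a half-disk. So every arc
of $\Sigma\cap Q_i$ is essential in $Q_i$, and $\Sigma\cap F$ forms no
bigon with $L$ in $F$. Let $C$ be the union of the curves of $\Sigma\cap F$
that are essential in $F$. By the bigon criterion \cite[Section 1.2]{FM},
$C$ contains $\Sigma\cap L$, and
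\begin{itemize}
\item[$(*)$] no path in $C$ with distinct endpoints is homotopic in $F$,
rel endpoints, to a path in $L$.
\end{itemize}
We may assume $C\neq\emptyset$. Let $\Sigma'$ be $\Sigma$ cut open along
$C$. The curves of $C$ are essential in $M$, so $\Sigma'$ has no disk
component.

For $x\in\Sigma\cap L$, let $a_x$ be the arc of $\Sigma\cap Q_i$ that starts
at $x$, oriented away from $x$. It is properly embedded in both $Q_i$ and
$\Sigma'$, and it is not homotopic into $F$. Hence it is essential in
$\Sigma'$, and by Lemma~\ref{Lannulus} it does not lie in an annulus
component of $\Sigma'$. On a surface with $\chi<0$, disjoint essential arcs
fall into at most $3|\chi|$ parallel classes, or $6|\chi|$ classes if
orientations are counted. So the oriented arcs $a_x$ fall into at most
$12(g-1)$ classes in $\Sigma'$, and into at most $6n_i$ classes in $Q_i$.

If $|\Sigma\cap L|>72(g-1)n_i$, then there are points $x\ne y$ such that
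$a_x$ and $a_y$ belong to the same class in both surfaces. Thus
\[
u\,a_y\,u'\ \simeq\ a_x\ \simeq\ v\,a_y\,v',
\]
where $u,u'$ are paths in $C$, $v,v'$ are paths in $L$, and both $u$ and
$v$ run from $x$ to $y$. Then $v^{-1}u\simeq a_y(v'u'^{-1})a_y^{-1}$. Since
$a_y$ is not homotopic into $F$, Lemma~\ref{Lannulus} shows that $v^{-1}u$
is trivial in $F$. This contradicts~$(*)$.
\end{proof}

\section{Thin position}\label{Sthin}

Fix $i$, and push $F\cup Q_i$ into $\Int(M_i)$ along a collar of $F$. A
\emph{position} is an image of this complex under an isotopy of $M$
supported in $\Int(M_i)$, in general position with respect to $f$. Given a
position, we denote it by $Z$, its copy of $F$ by $F_i$, and its copy of
$\partial Q_i$ by $L$. General position includes that $Z$ misses the
critical points of $f$, that $f$ restricts to a Morse function with
distinct critical values on each of $L$, $F_i$ and the copy of $Q_i$, and
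that the critical points on these two surfaces are not on $L$. In every
position $F_i$ is parallel to $F$ in $M_i$, so curves on $F_i$ are
identified with curves on $F$.

\begin{proposition}\label{Pthin}
There is a position in which some component $q_i$ of $L$ meets every level
of $f$ in at most $K_i$ points.
\end{proposition}

\begin{proof}
Suppose first that some component of $L$ is isotopic in $\Int(M_i)$ to a
curve in a regular level. Then there is a position in which this component
has just one maximum and one minimum, and we are done. So assume that there
is no such component.

For a given position let $w=\max_t|S_t\cap L|$, and let $k$ be the number
of intervals between consecutive critical values of $f|_L$ on which this
maximum is attained. Choose a position that minimizes $(w,k)$ in
lexicographic order, and let $(a,b)$ be one of these $k$ intervals. Then
$L$ has a local minimum at height $a$ and a local maximum at height $b$.
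We assume $w>K_i$ and derive a contradiction.

To avoid discussing saddles, we use a second copy of $Z$. Let $Z'$ be
obtained from $Z$ by a small isotopy that fixes $L$ and pushes each page
off itself, so that $Z\cap Z'=L$. We choose $Z'$ transverse to the finitely
many levels $S_t$, $a<t<b$, that are tangent to $Z$. Call $t\in(a,b)$
\emph{high} if $S_t$ has a half-disk in $Z$ or $Z'$ whose arc $\beta$ lies
above $S_t$. Call it \emph{low} if there is one whose arc $\beta$ lies below
$S_t$. Both conditions are open in $t$.

Every $t\in(a,b)$ is high or low. Indeed, $S_t$ is transverse to one of $Z$
and $Z'$, and meets it in the same pattern as a nearby regular level, to
which Lemma~\ref{Lcount} applies. Values just above $a$ are low: at the
local minimum of $L$ the function $f|_{F_i}$ is regular, and on the side of
$L$ where it increases, the levels just above $a$ cut off small half-disks.
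Similarly, values just below $b$ are high. Since $(a,b)$ is connected, some
$t$ is both high and low, and we may take it to be a regular value of~$f$.

Let $D$ and $D'$ be half-disks for $S_t$, with boundaries
$\alpha\cup\beta$ and $\alpha'\cup\beta'$, such that $\beta$ lies above
$S_t$ and $\beta'$ lies below it. If they belong to different pages of $Z$
or $Z'$, they can meet only in $L$. If they belong to the same page, then
$\alpha\ne\alpha'$ because the page is not a disk, and so $D$ and $D'$ are
disjoint in that page. In both cases $D\cap D'$ consists of the common
endpoints of $\beta$ and $\beta'$. We can therefore isotope $L$ across $D$
and $D'$, replacing $\beta$ by $\alpha$ and $\beta'$ by $\alpha'$. This
extends to an isotopy of $M$ supported in $\Int(M_i)$.

The arcs $\beta$ and $\beta'$ do not share both endpoints, since otherwise a
component of $L$ would be isotopic to $\alpha\cup\alpha'\subset S_t$. If
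they share one endpoint, tilt $\alpha\cup\alpha'$ slightly to make it
monotone. If they are disjoint, push $\alpha$ slightly down and $\alpha'$
slightly up, so that they contribute a single maximum below $S_t$ and a
single minimum above it.

The removed arc $\beta$ met every level between $t$ and $b$ at least twice,
and $\beta'$ met every level between $a$ and $t$ at least twice. So the new
link meets every level in $(a,b)$ in at most $w-2$ points. Outside $(a,b)$
it has no new critical values, and it meets no level in more points than
before. After restoring general position we have lowered $(w,k)$, which is
the desired contradiction.
\end{proof}

\section{Level curves}\label{Scurves}

Choose $F_1$, $F_2$, $q_1$ and $q_2$ by Proposition~\ref{Pthin}. The region
between $F_1$ and $F_2$ is a product $F\times[1,2]$. Write
$F_s=F\times\{s\}$, and regard $f_s=f|_{F_s}$ as a function on $F$.

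After a small perturbation of $f$ in the interior of the product, the path
$f_s$ is generic in the sense of Cerf \cite{C}. This means that $f_s$ is a
Morse function with distinct critical values for all but finitely many
\emph{exceptional} $s$, and that at each exceptional $s$ this fails in just
one way: there is one birth--death point, alone in its level, or two
nondegenerate critical points share a level. Since $f$ is stable, the
perturbation preserves its properties from Section~\ref{Samal}, and it does
not change $f_1$ or $f_2$.

Let $\Lambda(s)$ be the set of vertices of the curve complex represented by
curves in regular levels of $f_s$. These curves are disjoint, so
$\Lambda(s)$ has diameter at most $1$. A vertex of $\Lambda(s)$ belongs to
$\Lambda(s')$ for all $s'$ near $s$.

\begin{lemma}\label{Lpath}
The set $\Lambda(s)$ is nonempty when $s$ is not exceptional, and
$\bigcup_s\Lambda(s)$ spans a connected subgraph of the curve complex.
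\end{lemma}

\begin{proof}
Since vertices persist, we only have to examine values $s$ with
$\Lambda(s)=\emptyset$. Cut $F$ along one regular level between each two
consecutive critical values of $f_s$. All the cutting curves bound disks, so
one piece $R$ has the same genus as $F$. A piece with at most one critical
point is planar. Hence $R$ contains two saddles on one level, and $s$ is
exceptional. As $\chi(R)=-2$ and $R$ has both upper and lower boundary, $R$
is a torus with two holes, and $F$ is a torus.

Thus $R$ is obtained from a collar of its lower boundary circle by attaching
two bands whose ends are linked. Close up the cores of the bands in the disk
bounded by that circle. This gives two curves that meet once. For $s'\ne s$
near $s$, the level of $f_{s'}$ between the two saddles contains a curve
parallel to one of these two. So the sets $\Lambda(s')$ on the two sides of
$s$ are equal or adjacent in the Farey graph.
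\end{proof}

\begin{lemma}\label{Lfar}
Let $\gamma_1\in\Lambda(1)$ and $\gamma_2\in\Lambda(2)$. If
$d(\gamma_1,\gamma_2)\ge9(g-1)$, then some regular level of $f$ spans $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lpath}, for each $j=0,\dots,3g-3$ there is a value $s_j$ such
that $\Lambda(s_j)$ contains a vertex at distance exactly $3j$ from
$\gamma_1$. We may take $s_j$ to be non-exceptional, with $F_{s_j}$ disjoint
from the critical points of $f$. The sets $\Lambda(s_j)$ have diameter at
most $1$, so they are pairwise disjoint. Move the surfaces $F_{s_j}$
slightly, so that no two of the functions $f_{s_j}$ have a critical value in
common.

Let $a_j<b_j$ be the infimum and supremum of the regular values of $f_{s_j}$
whose levels contain an essential curve. Both are critical values of
$f_{s_j}$. Suppose $t$ is a regular value whose level contains no essential
curve. Then this level lies in the interior of a disk $E\subset F_{s_j}$,
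and the connected surface $F_{s_j}-E$ lies entirely above or entirely below
$S_t$. In the first case all lower levels lie in $E$, so $t\le a_j$. In the
second case $t\ge b_j$. Consequently, for a regular value $t$ of $f_{s_j}$:
\begin{enumerate}
\item if $t<a_j$, then $f>t$ on $F_{s_j}$ outside some disk;
\item if $t>b_j$, then $f<t$ on $F_{s_j}$ outside some disk;
\item if $a_j<t<b_j$, then $S_t\cap F_{s_j}$ contains a curve that is
essential in $F_{s_j}$.
\end{enumerate}

Suppose the intervals $(a_j,b_j)$ have a common point $t$. We may take $t$
to be regular for $f$ and for all the $f_{s_j}$. By (3), $S_t$ contains
$3g-2$ disjoint curves, one from each $\Lambda(s_j)$. They are essential in
$M$, and by Lemma~\ref{Lannulus} no two of them are homotopic in $M$. This
is impossible, because a closed connected orientable surface of genus at
most $g$ contains at most $3g-3$ disjoint, pairwise non-isotopic essential
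curves.

So the intervals have no common point. Since their endpoints are distinct,
$b_j<a_l$ for some $j\neq l$. Choose a generic $t$ with $b_j<t<a_l$. By (1)
and (2), $S_t$ spans $F$, with $F^-=F_{s_j}$ and $F^+=F_{s_l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texplicit}]
By Lemma~\ref{Lpath} we can choose a level curve $\gamma_i\in\Lambda(i)$ for
$i=1,2$. By Proposition~\ref{Pthin} it meets $q_i$ in at most $K_i$ points.
Two essential curves that meet in at most $K\geq1$ points have distance at
most $2+2\log_2K$. This is \cite[Lemma 2.1]{H}, and on the torus it follows
from the Euclidean algorithm. Together with Lemma~\ref{LQ}, this gives
\[
d(\gamma_i,c_i)\le n_i+2+2\log_2K_i .
\]
The hypothesis on $d(c_1,c_2)$ now implies $d(\gamma_1,\gamma_2)\ge9(g-1)$.
By Lemma~\ref{Lfar} some level spans $F$, and by Proposition~\ref{Pspan} the
splitting is an amalgamation.
\end{proof}

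\begin{proof}[Proof of Theorem~\ref{Tmain}]
Suppose $M_1$ and $M_2$ are given by triangulations. By Poincar\'e duality,
the image of $H^1(M_i;\mathbb Z)\to H^1(\partial M_i;\mathbb Z)$ has rank
$g(F)>0$. By linear algebra we can find an integral 1--cocycle on $M_i$
whose class is nonzero on $\partial M_i$. It defines a map
$M_i\to\mathbb R/\mathbb Z$ that sends the vertices to $0$ and is affine on
each simplex. The preimage of $1/2$ is an explicit oriented surface whose
boundary is nonzero in $H_1(\partial M_i)$. Choose a component $P_i$ with
the same property, and a nonseparating component $c_i$ of $\partial P_i$.
Put $\mathcal C_i=\{c_i\}$.

The boundary of a regular neighborhood of the dual 1--skeleton is a
Heegaard surface of $M_i$. Let $g_i$ be its genus, and put
$g=\max\{2,\,g_1+g_2-g(F)\}$. Let $N$ be an integer that is at least the
bound in Theorem~\ref{Texplicit} for these $P_1$, $P_2$ and $g$. All of
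these data are computed from the triangulations, and none depends on $\phi$.

Now suppose $d(\phi(\mathcal C_1),\mathcal C_2)>N$. Amalgamating minimal
splittings of $M_1$ and $M_2$ shows that
\[
g(M)\le g(M_1)+g(M_2)-g(F)\le g .
\]
So Theorem~\ref{Texplicit} applies to every minimal genus splitting of $M$,
which proves (1). An amalgamation of splittings of genera $h_1$ and $h_2$
has genus $h_1+h_2-g(F)$. Hence (1) gives
$g(M)\ge g(M_1)+g(M_2)-g(F)$, and (2) follows.
\end{proof}

\end{document}
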